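\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\susp}{\mathsf{\Sigma}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\CI}{\textnormal{CI-dim}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\htt}{height}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Serre's condition and tensor product of complexes}
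\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 13D07, 13D22, 13C15}
\keywords{Complexity, complete intersection dimension, Serre's condition, tensor product, New Intersection Theorem}

\begin{abstract}
We give a short proof of the following theorem of Celikbas and Piepmeyer. Let $M$ and $N$ be homologically finite complexes over a local ring $R$, where $M$ is nonzero, of finite complete intersection dimension and of complexity $r$. If $M\lt_RN$ is homologically bounded and satisfies Serre's condition $(S_{n+r})$, then $N$ satisfies $(S_n)$. One induction on $r$ replaces the derived depth formula and the theory of quasi-projective dimension, and all prime ideals are treated by the same estimate.
\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite{Au} proved that, over an unramified regular local ring, two nonzero finitely generated modules whose tensor product is torsion-free are Tor-independent and are themselves torsion-free. Huneke and Wiegand \cite{HW} obtained Tor-independence over hypersurfaces when the tensor product is reflexive and one factor has constant rank. Over singular rings, however, a factor can be worse than the product: Celikbas and Takahashi \cite{CT} found Tor-independent modules over a hypersurface, one of them not reflexive, with nonzero reflexive tensor product. The possible loss is bounded by the codimension:

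\begin{thm}[Celikbas--Piepmeyer {\cite[1.4]{CP}}]\label{intro}
Let $M$ and $N$ be nonzero finitely generated modules over a local complete intersection $R$ of codimension $c$, with $\Tor^R_{>0}(M,N)=0$, and let $n\geq 0$. If $M\otimes_RN$ satisfies $(S_{n+c})$, then $M$ and $N$ satisfy $(S_n)$.
\end{thm}

This is a special case of their main theorem \cite[3.1]{CP}, which concerns complexes over any local ring and has complexity in place of codimension. The purpose of this paper is to give a simpler proof of that theorem in its full generality; see Theorem \ref{main}.

The original proof divides into cases according to the position and the height of certain primes. It draws on the derived depth formula of Christensen and Jorgensen \cite{CJ}, the Auslander--Buchsbaum formula for complete intersection dimension \cite{AGP,SW}, the intersection theorem of Sharif and Yassemi \cite{SY} for quasi-projective dimension, and an extension to complexes of the formula \cite[5.11]{AGP} for that dimension. We use none of these four results. Instead we prove one inequality, Lemma \ref{key}, chosen so that it passes through a mapping cone that lowers complexity. The theorem follows from it with no division into cases. Apart from basic facts about depth and flatness, the proof quotes only the New Intersection Theorem for finite free complexes and Gulliksen's finiteness theorem for modules. Both already underlie the results just listed. An intersection theorem cannot be avoided in general (Remark \ref{needed}), although Serre's dimension inequality is enough for Theorem \ref{intro} (Remark \ref{serre}).

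Several ideas below come from earlier work. The auxiliary prime $q$ in the proof of Theorem \ref{main} is the one chosen in \cite{CP}, following Yoshida \cite{Yo}. Eventually surjective operators on resolutions are due to Eisenbud \cite{Ei}. Bergh \cite{Be} used cones to lower the complexity of complexes (see also \cite{DFG}), and Bergh and Jorgensen \cite{BJ} proved depth formulas by lowering complexity. The closest recent work is that of Matsui \cite{Ma}, who studies perfect complexes filtered by shifts of a given complex. He obtains a depth formula, an intersection theorem and an analogue of Theorem \ref{main}, with a new invariant in place of complexity. He bounds this invariant by the complexity over quotients of regular local rings with infinite residue field by regular sequences, and leaves the comparison for general complexes of finite complete intersection dimension as a question.

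\section{Definitions and Preliminary Results}

\begin{chunk}\textbf{Conventions.}\label{conv}
Rings are commutative and Noetherian, $(R,\fm,k)$ is local, and modules are finitely generated. An \emph{$R$-complex} is a homologically graded complex of such modules with bounded homology. We write $\inf M$ and $\sup M$ for the least and greatest degrees in which $\Ho(M)$ is nonzero, and set $\Supp M=\Supp\Ho(M)$. Nakayama's lemma gives $\inf(M\lt_RN)=\inf M+\inf N$, and hence $\Supp(M\lt_RN)=\Supp M\cap\Supp N$.

An $R$-complex $M$ has a minimal free resolution $F$. It satisfies $\partial F\subseteq\fm F$ and starts in degree $\inf M$, and the rank of $F_i$ is $\beta_i(M)=\dim_k\Tor^R_i(M,k)$. The \emph{complexity} $\cx_RM$ is the least integer $r\geq0$ with $\beta_i(M)=O(i^{r-1})$. Thus $\cx_RM=0$ means that $F$ is bounded. Localizing $F$ shows that $\cx_{R_q}M_q\leq\cx_RM$ for each prime $q$.
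\end{chunk}

\begin{chunk}\textbf{Depth.}\label{depth}
Let $K$ be the Koszul complex on any $e$ elements that generate an $\fm$-primary ideal. The depth of an $R$-complex $N$ is
\[
\depth N=e-\sup(K\otimes_RN);
\]
it does not depend on the choice of elements \cite[2.1]{FI}, and it is finite if $\Ho(N)\neq0$. One has $\depth\susp N=\depth N-1$. For an exact sequence $0\to X\to Y\to Z\to0$, the long exact sequence of Koszul homology gives the \emph{depth lemma}:
\[
\depth Y\geq\min\{\depth X,\depth Z\},\qquad
\depth Z\geq\min\{\depth X-1,\depth Y\}.
\]
\end{chunk}

\begin{chunk}\textbf{Serre's Condition.}\label{Sn}
For $p\in\Supp N$ set
\[
\delta_p(N)=\depth_{R_p}N_p+\inf N_p.
\]
As in \cite{CP}, the complex $N$ satisfies $(S_n)$ if $\delta_p(N)\geq\min\{n,\htt p\}$ for all $p\in\Supp N$. For primes $p\subseteq q$ in $\Supp N$, a standard inequality going back to Bass reads
\begin{equation}\label{bass}
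\delta_p(N)\geq\delta_q(N)-d,\qquad\text{where } d=\dim R_q/pR_q.
\end{equation}
To see this, assume $q=\fm$. Let $\mathbf a=a_1,\dots,a_e$ generate $p$, let $\mathbf y=y_1,\dots,y_d$ lift a system of parameters of $R/p$, and set $Y=K(\mathbf a)\otimes_RN$. By Nakayama's lemma, tensoring with $K(y_j)$ does not lower the supremum. Hence
\[
e+d-\depth N=\sup(K(\mathbf y)\otimes_RY)\geq\sup Y_p=e-\depth N_p,
\]
and it remains to note that $\inf N_p\geq\inf N$.
\end{chunk}

\begin{chunk}\textbf{Complete Intersection Dimension.}\label{CI}
The condition $\CI_RM<\infty$ means that there is a flat local map $R\to R'=Q/(\mathbf f)$, with $Q$ local and $\mathbf f=f_1,\dots,f_c$ a $Q$-regular sequence, such that $\pd_Q(M\otimes_RR')<\infty$; see \cite{AGP,SW}. If $R$ is a complete intersection of codimension $c$, one can take $R'=\widehat R$ and $Q$ regular, for every $M$.

Given a prime $q$ of $R$, choose $q'$ minimal among the primes of $R'$ lying over $q$, and let $q''$ be its preimage in $Q$. With $z$ an indeterminate, set
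\[
P=Q[z]_{q''[z]}\qquad\text{and}\qquad S=R'[z]_{q'[z]}=P/(\mathbf f).
\]
The residue field of $S$ is infinite. As $P$ is flat over $Q$, the sequence $\mathbf f$ is $P$-regular and $\pd_P(M\otimes_RS)<\infty$. The map $R_q\to S$ is flat and local, and $qS$ is primary to the maximal ideal. Therefore base change along this map preserves infima, suprema, Betti numbers and depths of complexes, and dimensions of modules.
\end{chunk}

\begin{chunk}\textbf{Gulliksen's Theorem.}\label{gul}
Let $R=Q/(f_1,\dots,f_c)$ with $Q$ local and $\mathbf f$ a $Q$-regular sequence. Given a complex $F$ of free $R$-modules, lift its differential to matrices $\widetilde\partial$ over $Q$ and write $\widetilde\partial^{\,2}=\sum f_j\widetilde t_j$. The $\widetilde t_j$ reduce to chain maps $t_j\colon F\to\susp^2F$ \cite[\S1]{Ei}. If $F$ is the minimal resolution of a module $C$ with $\pd_QC<\infty$, then $\Hom_R(F,k)=\Ext_R(C,k)$ is a finitely generated graded module over the polynomial ring $k[\chi_1,\dots,\chi_c]$, where $\chi_j$ has degree two and acts as $\Hom_R(t_j,k)$; see \cite{Gu} and \cite[\S9.1]{Av}.
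\end{chunk}

\begin{chunk}\textbf{Lowering Complexity.}\label{cone}
We recall the construction of Eisenbud \cite[\S3]{Ei} and Bergh \cite{Be}, with its proof. Let $R=Q/(\mathbf f)$ be as in (\ref{gul}), with $k$ infinite. Let $F$ be the minimal resolution of an $R$-complex $M$ with $\pd_QM<\infty$. \emph{Then $\cx_RM\leq c$. If $\cx_RM\leq r$ and $r\geq1$, there is an exact sequence of complexes of free modules}
\begin{equation}\label{ses}
0\to\susp F\to L\to F\to0\qquad\text{\emph{with} }\ \pd_QL<\infty\ \text{ \emph{and} }\ \cx_RL\leq r-1.
\end{equation}

Indeed, fix $s\geq\sup M$. Up to a shift, $F_{\geq s}=F/F_{<s}$ is the minimal resolution of a module. This module has finite projective dimension over $Q$, because $F$ and $F_{<s}$ do. So $E=\Hom_R(F_{\geq s},k)$ is finitely generated over $k[\chi_1,\dots,\chi_c]$. Hence, for large $i$ of each parity, $\beta_i(M)$ is a polynomial in $i$. Its degree is less than $c$, and also less than $r$ if $\cx_RM\leq r$.

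As $k$ is infinite, some linear form in the $\chi_j$ avoids all associated primes of $E$ other than $(\chi_1,\dots,\chi_c)$. It acts injectively on $E$ in large degrees. Lifting its coefficients gives a combination $t$ of the $t_j$ such that $t\otimes k\colon F_i\otimes k\to F_{i-2}\otimes k$ is surjective for $i\gg0$. Then $L=\susp^{-1}\cone(t)$ fits into the required sequence, so $\pd_QL<\infty$. Tensoring the sequence with $k$ gives $\beta_i(L)=\beta_i(M)-\beta_{i-2}(M)$ for $i\gg0$, so $\cx_RL\leq r-1$.
\end{chunk}

\begin{chunk}\textbf{New Intersection Theorem.}\label{NIT}
If $0\to F_b\to\dots\to F_a\to0$ is a complex of finite free modules over a local ring $A$, and its homology is nonzero and of finite length, then $b-a\geq\dim A$; see Roberts \cite{Ro}.
\end{chunk}

\section{An induction on complexity}

For a finite free complex $M$, the depth lost in passing from $N$ to $M\lt_RN$ is at least $\pd M$. There are two lower bounds for $\pd M$: the obvious one, $\sup M$, and the one supplied by (\ref{NIT}). Passing from $M$ to the complex $L$ of (\ref{ses}) costs at most one unit of depth. In return, the supremum goes up by one and the complexity goes down by one. So both bounds can be carried through the same induction.

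\begin{lem}\label{key}
Let $R=Q/(\mathbf f)$ be as in \textup{(\ref{gul})}, with $k$ infinite. Let $M$ and $N$ be $R$-complexes with nonzero homology such that $\pd_QM<\infty$, $\cx_RM\leq r$ and $\Tor^R_{\gg0}(M,N)=0$. If $I$ is an ideal with $V(I)\cap\Supp M=\{\fm\}$, then
\[
\depth N-\depth(M\lt_RN)\geq\max\{\sup M,\ \inf M+\dim R/I-r\}.
\]
\end{lem}

\begin{proof}
Let $F$ be the minimal resolution of $M$. We use induction on $r$.

Suppose $r=0$, and let $s$ be the top degree of $F$. Clearly $s\geq\sup M$. The homology of $F/IF$ is supported exactly at $\fm$, so (\ref{NIT}), applied over $R/I$, gives $s\geq\inf M+\dim R/I$. Set $X=K\otimes_RN$, where $K$ is the Koszul complex on generators of $\fm$, and let $u=\sup X$. The left side of the asserted inequality equals $\sup(F\otimes_RX)-u$, and an argument of Auslander \cite{Au} shows that it is at least $s$. Namely, replace $X$ by its quasi-isomorphic truncation with top degree $u$, so that $\Ho_u(X)\subseteq X_u$. Since $\fm\Ho_u(X)=0$ and $\partial F\subseteq\fm F$, the nonzero module $F_s\otimes_R\Ho_u(X)$ consists of cycles. It lies in the top degree $s+u$ of $F\otimes_RX$, where there are no nonzero boundaries.

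Suppose $r\geq1$, and take $L$ as in (\ref{ses}). The exact sequences
\[
\Ho_{i+1}(M)\to\Ho_{i-1}(M)\to\Ho_i(L)\to\Ho_i(M)\to\Ho_{i-2}(M)
\]
show that $\inf L=\inf M$, $\sup L=\sup M+1$ and $\fm\in\Supp L\subseteq\Supp M$. The sequence (\ref{ses}) stays exact when tensored with $N$. Hence $L\otimes_RN$ has bounded homology, and $\depth(L\otimes_RN)\geq\depth(M\lt_RN)-1$ by the depth lemma. The induction hypothesis applies to $L$, and so
\begin{align*}
\depth N-\depth(M\lt_RN)&\geq\depth N-\depth(L\otimes_RN)-1\\
&\geq\max\{\sup L,\ \inf L+\dim R/I-(r-1)\}-1\\
&=\max\{\sup M,\ \inf M+\dim R/I-r\}.\qedhere
\end{align*}
\end{proof}

\begin{thm}[Celikbas--Piepmeyer {\cite[3.1]{CP}}]\label{main}
Let $M$ and $N$ be $R$-complexes over a local ring $R$, with $\Ho(M)\neq0$. Let $n\geq0$ be an integer and $r=\cx_RM$. Suppose that
\begin{enumerate}[\rm(i)]
\item $\CI_RM<\infty$,
\item $M\lt_RN$ satisfies $(S_{n+r})$, and
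\item $\Tor^R_{\gg0}(M,N)=0$.
\end{enumerate}
Then $N$ satisfies $(S_n)$.
\end{thm}

\begin{proof}
Let $p\in\Supp N$. Choose $q$ minimal in $V(p)\cap\Supp M$, a set which contains $\fm$, and put $d=\dim R_q/pR_q$. Then $q\in\Supp(M\lt_RN)$. Take $R_q\to S$ as in (\ref{CI}). By the choice of $q$, the sets $V(pS)$ and $\Supp(M\otimes_RS)$ meet only at the maximal ideal of $S$. Thus Lemma \ref{key} applies over $S$ with $I=pS$. Its terms are unchanged by the base change $R_q\to S$, and $\sup M_q\geq\inf M_q$, so
\[
\depth N_q-\depth(M\lt_RN)_q\geq\inf M_q+\max\{0,d-r\}.
\]
Since $\inf(M\lt_RN)_q=\inf M_q+\inf N_q$, this says that
\begin{equation}\label{atq}
\delta_q(N)\geq\delta_q(M\lt_RN)+\max\{0,d-r\}.
\end{equation}
Now (\ref{bass}), (\ref{atq}) and (ii) give
\begin{align*}
\delta_p(N)\geq\delta_q(N)-d&\geq\delta_q(M\lt_RN)-\min\{r,d\}\\
&\geq\min\{n+r,\htt q\}-\min\{r,d\}\\
&\geq\min\{n,\htt q-d\}\geq\min\{n,\htt p\}.\qedhere
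\end{align*}
\end{proof}

\section{Applications of Theorem \ref{main}}

We first recover the statements for modules given in \cite[4.1--4.3]{CP}.

\begin{cor}\label{modules}
Let $M$ and $N$ be nonzero $R$-modules with $\CI_RM<\infty$ and $\Tor^R_{>0}(M,N)=0$, and let $n\geq0$. If $M\otimes_RN$ satisfies $(S_{n+r})$ for some $r\geq\cx_RM$, then $N$ satisfies $(S_n)$. In particular, Theorem \ref{intro} holds.
\end{cor}

\begin{proof}
Here $M\otimes_RN$ is the derived tensor product, so Theorem \ref{main} applies. Over a complete intersection of codimension $c$, each module has finite complete intersection dimension and complexity at most $c$, by (\ref{CI}) with $q=\fm$ and (\ref{cone}). So we may take $r=c$, and we may interchange $M$ and $N$.
\end{proof}

We close with two remarks on the role of the New Intersection Theorem; neither is used above. The first shows that Theorem \ref{intro} does not depend on it.

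\begin{rmk}\label{serre}
In the setting of Theorem \ref{intro} we may assume $n\geq1$, since every module satisfies $(S_0)$. Choose $p$, $q$, $d$ and $S=P/(f_1,\dots,f_c)$ as in the proof of Theorem \ref{main}, with $P$ regular. By $(S_1)$, the minimal primes of $M\otimes_RN$ have height zero. One of them lies in $q$, and $R_q$ is Cohen--Macaulay, so $\dim M_q=\dim R_q$.

Serre's inequality \cite[Chapter V]{Se} says that, if the tensor product of two nonzero modules over the regular local ring $P$ has finite length, then their dimensions add up to at most $\dim P$. For $M\otimes_RS$ and $S/pS$ this reads $\dim S+d\leq\dim S+c$, that is, $d\leq c$. With $r=c$, the inequality (\ref{atq}) therefore needs only the bound $\sup M$ of Lemma \ref{key}. The induction proves that bound without (\ref{NIT}).
\end{rmk}

In contrast, every proof of Theorem \ref{main} is also a proof of the Intersection Theorem of Peskine and Szpiro \cite{PS} and Roberts \cite{Ro}.

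\begin{rmk}\label{needed}
Let $M$ and $T$ be nonzero $R$-modules such that $s=\pd_RM$ is finite and $M\otimes_RT$ has finite length. We deduce that $\dim T\leq s$ from the statement of Theorem \ref{main} for $n=r=0$.

We may assume $R$ is complete. Suppose $d=\dim R/p>s$ for some $p\in\Supp T$. Let $D$ be a dualizing complex of $R/p$, shifted so that $D_p\simeq\susp(R_p/pR_p)$. Then $\depth D_p=-1$ and $\depth D=d-1$; see \cite[Chapter V]{Ha}. Let $F$ be the minimal $R$-free resolution of $D$, let $G=F_{<0}$, and set
\[
N=R\oplus F/G.
\]
For each prime $q$ we have $\inf N_q=0$. Also $\depth G_q\geq\depth R_q+1$, because $G$ is a finite free complex in negative degrees. The depth lemma for $0\to G\to F\to F/G\to0$, together with $s\leq\depth R$, gives
\[
\depth N_p\leq-1\qquad\text{and}\qquad\depth N\geq\min\{\depth R,\ d-1\}\geq s.
\]
So $N$ does not satisfy $(S_0)$.

On the other hand, $M$ has a free resolution of length $s$, so the depth lemma gives $\delta_\fm(M\lt_RN)\geq\depth N-s\geq0$. A prime $q\neq\fm$ in $\Supp M$ does not contain $p$, so $F_q$ is split exact. Then $N_q$ is quasi-isomorphic to a free module and $(M\lt_RN)_q$ to a module, whence $\delta_q(M\lt_RN)\geq0$. Thus $M\lt_RN$ satisfies $(S_0)$, contradicting Theorem \ref{main}.
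\end{rmk}

\end{document}
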